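# A short proof of the refutational completeness of SCL(T)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bromberger, Fiori and Weidenbach showed that every fair regular run of the clause-learning calculus SCL(T) refutes an unsatisfiable pure clause set. We prove this by a single extremal argument. The only outside result used is propositional compactness. The proof needs no superposition, clause ordering, redundancy criterion or measure of progress across conflicts. It also shows that the restriction on restarts in the original theorem is unnecessary.

## 1. Previous work and contribution

SCL(T) is a calculus for first-order clauses with constraints from a background theory. The main theorem of [1] is the following.

> **Refutational completeness [1].** Let $N$ be an unsatisfiable clause set. Then any regular SCL(T) run will derive the empty clause, provided (i) Grow and Decide are operated in a fair way, such that all possible trail prefixes of all considered sets $B$ are eventually explored, and (ii) Restart is only applied to stuck states.

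Besides state invariants, the proof in [1] has three parts:

1. It extracts a Herbrand theorem from a hierarchic superposition refutation, relying on the completeness of that calculus [2].
2. It proves that learned clauses are non-redundant with respect to orderings induced by the trail.
3. It shows that a multiset measure, taken over all trails built from the Herbrand instances, decreases with learning.

The calculus was published in [3]. I know of no simpler proof of the theorem. Later treatments of the theory-free calculus [4, 5] develop non-redundancy, termination and completeness. Termination does not suffice for SCL(T), because a bad choice of background literals can leave a run stuck however large $B$ is. Briefs and Weidenbach [6] prove completeness, under suitable restrictions, for a different calculus that simulates SCL(T).

**What is new.** We replace part 1 by one application of compactness. We replace parts 2 and 3 by the following argument. Consider all the clauses that the run learns for a fixed $B$. Some trail has no conflict with them, but can propagate both a literal and its complement. By fairness the run tries both propagations. At the second attempt it must learn a clause that conflicts with that trail, which is absurd.

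The proof does not use hypothesis (ii), the restriction on Decide in regular runs, or compactness and term-generatedness of the background theory. Each trail needs to be explored only once.

The extremal trail is an analogue of the inference node in the semantic-tree proofs of Kowalski and Hayes [7]. Treating constraints in one background model at a time goes back at least to Bürckert [8].

## 2. The calculus and the statement

### Clauses and trails

A background theory is a class of many-sorted algebras. A *clause* $\Lambda\parallel C$ means that the conjunction $\Lambda$ of background literals implies the disjunction $C$ of foreground literals. We treat $\Lambda$ as a set and $C$ as a multiset.

As in [1], all sorts are background sorts, and clauses are pure and abstracted: their only foreground symbols are predicates, and these are applied to variables. A *model* of a clause set is a background algebra with interpretations of the foreground predicates that make all clauses true.

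Let $B$ be a finite sequence of fresh constants. A *$B$-instance* of a clause replaces all its variables by constants from $B$. The formula $\operatorname{adiff}(B)$ makes the constants of each sort distinct, either by disequations or by a chain in a strict linear order. A set $\Gamma$ of ground background literals is *consistent* if $\Gamma\wedge\operatorname{adiff}(B)$ is satisfiable.

Fix a background algebra $\mathcal A$ in which $\operatorname{adiff}(B)$ is satisfiable for every $B$ used. In the setting of [1] any algebra will do: there $\operatorname{adiff}(B)$ is always satisfiable, and a ground constraint is satisfiable exactly when its existential closure holds in the theory.

A *trail* $M$ is a sequence of ground literals. Each foreground literal is either a *decision* or is *propagated* and carries a *reason*. Write $\operatorname{bg}(M)$ for the set of background literals of $M$.

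A literal $L$ is *false* in $M$ if its complement $\bar L$ occurs in $M$. It is *undefined* if neither $L$ nor $\bar L$ occurs. A disjunction is false if all its literals are. The *level* of a defined literal is the number of decisions up to and including the position of its atom. The level of a disjunction is the largest level of its literals, or $0$ if it is empty.

### Rules

For an input set $N$, a state consists of a trail $M$, a set $U$ of learned clauses, a sequence $B$, and possibly a conflict clause $D$. States without $D$ are *search states*. A run starts in a search state with $M$ and $U$ empty.

The following rules apply in search states, with $S=N\cup U$.

- **Propagate.** Take a $B$-instance $\Lambda\parallel C\vee L\vee\dots\vee L$ of a clause of $S$, with $C$ false in $M$, $L$ undefined, and $\operatorname{bg}(M)\cup\Lambda$ consistent. Append $L$ with reason $\Lambda\parallel C\vee L$, followed by $\Lambda\setminus\operatorname{bg}(M)$.
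- **Decide.** Append an undefined foreground literal as a decision, followed by a set $\Lambda$ of undefined background literals with $\operatorname{bg}(M)\cup\Lambda$ consistent. All the atoms appended must occur in $B$-instances of $S$.
- **Conflict.** Take a $B$-instance $\Lambda\parallel C$ of a clause of $S$, with $C$ false in $M$ and $\operatorname{bg}(M)\cup\Lambda$ consistent, and make it $D$. We call such an instance an *$S$-conflict of $M$*.
- **Restart** empties the trail. **Grow** empties the trail and enlarges $B$.

The following rules apply when $D=\Lambda\parallel C$.

- **Skip.** Remove the last literal of $M$, provided its complement is not in $C$.
- **Resolve.** If $M$ ends in $L$ with reason $\Lambda'\parallel C'\vee L$, replace one occurrence of $\bar L$ in $C$ by $C'$, and add $\Lambda'$ to $\Lambda$.
- **Factorize.** Merge two equal literals of $C$.
- **Backtrack.** Suppose $M$ has $k$ decisions and $C=C'\vee L$, where $L$ has level $k$ and $C'$ has level $i<k$. Cut $M$ just before decision $i+1$. Append $L$ with reason $D$, followed by the missing literals of $\Lambda$. Learn the clause and return to a search state.

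In [1], reasons and $D$ are non-ground clauses paired with grounding substitutions. Inferences use most general unifiers, and Backtrack adds the non-ground clause to $U$. We have displayed the effect of these same rules on the ground instances. The completeness proof needs only that $D$ is a $B$-instance of the clause learned.

A run *derives the empty clause* if it reaches $D=\Lambda\parallel\bot$. Until then, it may not break off while Conflict or one of the last four rules applies. A run is *regular* if it satisfies three conditions.

- **(R1)** Conflict has precedence over all other rules.
- **(R2)** The foreground literal that is rightmost when Conflict is applied is resolved away. That is, its complement is not in $D$ at the ensuing Backtrack.
- **(R3)** Decide is applied only if no Propagate step would generate a conflict.

### Fairness

Condition (i) is informal in [1], so we make it precise. A *phase* is a maximal part of a run in which $B$ does not change. It may be infinite. Given a phase, let $S$ consist of $N$ and all clauses learned before or during the phase.

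Call a trail *clean* if it has no $S$-conflict. Call it *possible* if it can be built from the empty trail, using $S$ and $B$, by steps of two kinds:

- a Propagate step from a clean trail;
- a Decide step from a clean trail $M$, provided that this step and every Propagate step from $M$ yield clean trails.

The phase is *exhaustive* if it *visits* every possible trail, meaning that the trail occurs in one of its search states, perhaps with different reasons attached.

This asks no more than exploring all possible trail prefixes for $B$. Building a possible trail uses finitely many clauses of $S$, and having fewer clauses creates no new conflicts. So from some moment of the phase on, the trail can be built by regular steps from the clauses then present. Moreover, trails grow one step at a time, so any prefix made of whole steps has itself been visited.

Call $B$ *$n$-large* if it has at least $\min(n,|\mathcal A_s|)$ constants of each sort $s$. For a run that never derives the empty clause, condition (i) requires:

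- **(F1)** For every $n$, some $B$ of the run is $n$-large.
- **(F2)** Every phase is exhaustive.

For rational arithmetic, (F1) just says that Grow is applied infinitely often. (F2) corresponds to the concrete form of (i) given in [1]: apply Grow only after all possible prefixes for the current $B$ have been explored. Section 4 treats the reading in which exploration may be postponed beyond Grow.

**Theorem.** *Let $N$ be unsatisfiable. There is an $n$ with the following property. If a run satisfies (R1) and (R2) and never derives the empty clause, then none of its phases with $n$-large $B$ is exhaustive.*

*In particular, no such run satisfies (F1) and (F2). Hence every fair regular run derives the empty clause, however Restart is used.*

## 3. Proof

The first lemma collects what we need from inspecting the rules.

**Lemma 1.** *The following hold in every run.*

*(a) In a search state with trail $M$, the reason $\Lambda\parallel C\vee L$ of a propagated literal $L$ has $\Lambda\subseteq\operatorname{bg}(M)$, and $C$ is false in the part of $M$ before $L$. Up to repeated literals, the reason is a $B$-instance of a clause of $N\cup U$.*

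*(b) Suppose Conflict is applied at a trail $M$. Until the next search state, $D=\Lambda\parallel C$ has $C$ false in the current trail and $\operatorname{bg}(M)\cup\Lambda$ consistent.*

*(c) After Conflict, the run reaches the empty clause or a Backtrack step.*

*Proof.* We prove (a) and (b) together by induction along the run. Propagate establishes (a) for the new literal by its side conditions, and Backtrack does so by (b). Backtrack cuts just before a decision, so each surviving literal keeps the background literals appended with or before it. Conflict establishes (b), and Skip and Factorize preserve it. By (a), Resolve adds only false literals to $C$ and only members of $\operatorname{bg}(M)$ to $\Lambda$.

For (c), suppose $C$ is nonempty. By (b) the trail has a last literal $K$. If $\bar K\notin C$, then Skip applies. Otherwise Resolve applies if $K$ is propagated, and Factorize or Backtrack applies if $K$ is a decision. Finally, Skip, Resolve and Factorize lexicographically decrease the triple

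$$(\text{length of the trail},\ \text{number of occurrences of }\bar K\text{ in }C,\ |C|).\qquad\square$$

**Lemma 2.** *Let $N$ be unsatisfiable. There is an $n$ such that, for every $n$-large $B$, there are finitely many $B$-instances $\Lambda_i\parallel C_i$ of clauses of $N$ for which $\Gamma=\bigcup_i\Lambda_i$ is consistent and $\bigwedge_i C_i$ is propositionally unsatisfiable.*

*Proof.* Regard the expressions $P(a_1,\dots,a_r)$, with $P$ a foreground predicate and the $a_j$ elements of $\mathcal A$, as propositional variables. Form the propositional clauses $C\alpha$, where $\Lambda\parallel C\in N$ and $\alpha$ is an assignment of its variables in $\mathcal A$ that satisfies $\Lambda$. A valuation satisfying all of them would expand $\mathcal A$ to a model of $N$. By compactness, finitely many of them are already unsatisfiable. Let $E$ be the finite set of values of their assignments, and put $n=|E|$.

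Let $B$ be $n$-large. Then $|E_s|\le|B_s|\le|\mathcal A_s|$ for each sort $s$. Enlarge $E_s$ to $|B_s|$ elements and name these bijectively by the constants of $B_s$, in increasing order if $\operatorname{adiff}(B)$ is a chain. Replacing elements by their names gives the required instances. The naming satisfies $\Gamma\wedge\operatorname{adiff}(B)$. $\square$

**Proof of the theorem.** Take $n$ from Lemma 2. Suppose that a run satisfies (R1) and (R2), never derives the empty clause, and has an exhaustive phase with $n$-large $B$. Let $S$ be the clause set of this phase, and take $\Lambda_i\parallel C_i$ and $\Gamma$ from Lemma 2. We use one observation twice.

> $(*)$ Suppose a Propagate or Decide step appends the foreground literal $L$ to a clean trail $M$, and the result has an $S$-conflict $\Lambda\parallel C$. Then this instance can propagate $\bar L$ from $M$.

Indeed, $\operatorname{bg}(M)\cup\Lambda$ is consistent, and every literal of $C$ is either $\bar L$ or false in $M$. Since $M$ is clean, $\bar L$ must occur.

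*Step 1: choose a maximal clean trail.* The empty trail is clean. Otherwise its conflict would have no foreground literal, so it would come from $N$, since every learned clause has one. By (R1), the run would then derive the empty clause at the start of the phase.

Consider the clean possible trails $M$ whose foreground atoms all occur in the $C_i$ and for which $\operatorname{bg}(M)\cup\Gamma$ is consistent. The empty trail is one of them, and the $C_i$ have finitely many atoms. Choose such an $M$ with the most foreground literals.

*Step 2: some Propagate step from $M$ yields a trail that is not clean.* Suppose not. Some atom $A$ of the $C_i$ is undefined in $M$, since otherwise some $\Lambda_i\parallel C_i$ would be a conflict of $M$. Extend $M$ by the decision $A$, followed by $\Gamma\setminus\operatorname{bg}(M)$. This is a legal Decide step because $\operatorname{bg}(M)\cup\Gamma$ is consistent.

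If the result were clean, it would be possible, contradicting maximality. So it has a conflict $\Lambda\parallel C$, and $\operatorname{bg}(M)\cup\Gamma\cup\Lambda$ is consistent. By $(*)$, this instance propagates $\neg A$ from $M$. The resulting trail is possible, is consistent with $\Gamma$, and is clean by our supposition. This again contradicts maximality.

*Step 3: the run meets a conflict just above $M$.* By Step 2, propagating some literal $L$ from $M$ gives a trail $M^+$ with a conflict $\Lambda\parallel C$. By $(*)$, this instance propagates $\bar L$ from $M$, giving a trail $M^-$. Both trails are possible, and

$$\operatorname{bg}(M^+)\cup\operatorname{bg}(M^-)=\operatorname{bg}(M^+)\cup\Lambda$$

is consistent. The phase therefore visits both. From here on their roles are symmetric, so assume that it visits $M^+$ first.

Apply Lemma 1(a) to $L$ at that visit. Some clause already present has a $B$-instance whose constraint lies in $\operatorname{bg}(M^+)$ and whose foreground literals are each equal to $L$ or false in $M$. Clauses are never deleted, so this instance is a conflict when the run visits $M^-$. By (R1), the run then applies Conflict, to this instance or to another.

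*Step 4: the learned clause contradicts the choice of $M$.* By Lemma 1(c), the run goes on to apply Backtrack, say with $D=\Lambda'\parallel C'$. By Lemma 1(b), $C'$ is false in $M^-$ and $\operatorname{bg}(M)\cup\Lambda'$ is consistent. By (R2), $L\notin C'$, so $C'$ is already false in $M$.

The clause is learned in this phase, so it belongs to $S$. Thus $D$ is an $S$-conflict of the clean trail $M$, a contradiction. $\square$

## 4. Two remarks on fairness

The proof above does not depend on this section.

**Postponed exploration.** Condition (i) can also be read as allowing a trail over $B$ to be explored after $B$ has grown. This presupposes that trails survive Grow, that is, that Grow does not change which sets of literals over the old constants are consistent. For example, this holds in rational arithmetic when Grow keeps the order of the old constants, as suggested in [1].

The same proof covers this reading. Treat the whole run as one phase, where $B$ consists of all constants ever used and $S$ of all clauses ever present. As before, every possible trail can be built by regular steps from some moment on, so (i) makes this phase exhaustive. By (F1), Lemma 2 supplies the instances $\Lambda_i\parallel C_i$.

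Steps 1–4 do not use finiteness of $B$, and the availability of constants matters in only two places. In Step 1, a conflict of the empty trail uses finitely many constants, so it is available initially or directly after some Grow. In Step 3, the constants available at the first visit are still available at the second.

**Fair regular runs exist.** Let $N$ be finite and let consistency be decidable. Always give Conflict precedence. Resolve conflicts as in the proof of Lemma 1(c), backtracking only when the trail ends in a decision. Repeat the following round, starting from the empty trail.

1. Look for a trail that is possible for the current $N\cup U$ and has not been visited in this phase.
2. If there is one, build it. Continue, preferring Propagate to Decide, until the state is stuck, meaning that only Restart and Grow apply. Then Restart.
3. If there is none, Grow by one constant of each sort whose carrier is not exhausted. Stop if all carriers are exhausted.

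This strategy satisfies (R1), (R3) and (ii). By the definition of possible trails and by $(*)$, no decision creates a conflict. So at every conflict the rightmost foreground literal, if there is one, is propagated. It has left the trail by the time of Backtrack, and Lemma 1(b) gives (R2).

Unifiers map variables to variables, so learning adds no new atoms to the $B$-instances. Hence there are finitely many trails for each $B$, ignoring reasons. Read the foreground part of a trail as a word over the letters *decision* $<$ *propagated*. Every Propagate, Decide and completed conflict resolution increases this word lexicographically, as in the usual termination argument for DPLL(T) [9]. So every round ends.

Each round that builds a trail visits a new one. Therefore every phase ends, and it is exhaustive unless the empty clause has been derived. If the empty clause is never derived, item 3 also ensures (F1).
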